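\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fluctuations, localization and sharp envelopes for one-dimensional perturbed random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a random walk on $\Z^+$ whose random environment differs from Sinai's regime by an outward bias of order $n^{-\alpha}$, $0<\alpha<1/2$. Its position at time $t$ is known to be asymptotic to a multiple of $(\log t/\log\log t)^{1/\alpha}$. We determine the fluctuations. After explicit centring and scaling, the position has a Gumbel limit law, and its almost sure upper and lower envelopes are characterized by two integral tests. These results need only a moment of order greater than $1/\alpha$. In uniformly elliptic environments we also show that the walk is within a tight distance of a single site determined by the environment, and we find its ageing function. For the null-recurrent perturbations studied by Menshikov and Wade we obtain exact laws of the iterated logarithm.
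\end{abstract}

\section{Introduction}
\label{int}

In Sinai's regime \cite{sinai}, a one-dimensional random walk in random environment is recurrent, and at time $t$ it is trapped at a random distance of order $(\log t)^2$. Menshikov and Wade \cite{mw1,mw} found that an outward bias of order $n^{-\alpha}$ at site $n$, with $\alpha\in(0,1/2)$, makes the walk transient while leaving it logarithmically slow. Write $\log_k$ for the $k$-fold iterated logarithm. Theorem 3 of \cite{mw} states that the position $\eta_t$ almost surely satisfies, for every $\eps>0$ and all large $t$,
\begin{equation}\label{mwbound}
(\log_2 t)^{-(1/\alpha)-\eps}<\frac{\eta_t}{(\log t)^{1/\alpha}}<(\log_2 t)^{(2/\alpha)+\eps}.
\end{equation}
The same paper asks for an annealed limit law for $\eta_t$.

The strongest later result that we know of is due to Gallesco, Popov and Sch\"utz. Let $p_n$ and $q_n=1-p_n$ be the probabilities of a step to the left and to the right from $n$, and put
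\begin{equation}\label{rdef}
r(t):=\left(\frac{C_*\log t}{\log_2 t}\right)^{1/\alpha},\qquad C_*:=\frac{2\alpha b}{v(1-2\alpha)}.
\end{equation}

\begin{theorem}\label{gps}
\cite{gps} Let $b>0$ and $\alpha\in(0,1/2)$. Suppose that the variables $\log(p_n/q_n)+bn^{-\alpha}$ are i.i.d., with mean $0$, variance $v>0$ and a moment generating function that is finite near $0$. Then the rate-one continuous-time walk, reflected at $0$, satisfies $\eta_t/r(t)\to1$ almost surely.
\end{theorem}

Thus $\eta_t$ is deterministic to first order. The fluctuations are not identified in \cite{gps}, and they are our subject. We prove that
\[
\frac{\eta_t}{r(t)}=1+\frac{(\alpha^{-1}-1)\log_3t-a_0-\Gamma_t+o(1)}{(1-2\alpha)\log_2t},
\]
where $a_0$ is an explicit constant and $\Gamma_t$ converges in law to a standard Gumbel variable (Theorem \ref{gumbel}). We decide exactly which monotone boundaries $\Gamma_t$ crosses infinitely often (Theorem \ref{tests}). Our hypotheses cover the environments of both \cite{mw} and \cite{gps}. We also prove localization in a bounded window and an ageing formula (Theorem \ref{local}). Finally, we replace the null-recurrent bounds of \cite{mw} by exact limits (Theorem \ref{lil}).

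The proofs in the transient case rest on one coupling. We multiply each increment of the potential by its own Cram\'er exponent, and embed the resulting sums in a Brownian motion with \emph{constant} drift. The excursions of this Brownian motion form a Poisson process, which records the locations and depths of the traps with a relative error that is a negative power of $\log t$. For i.i.d.\ increments, Skorokhod embedding was used together with the Cram\'er exponent by Meilijson \cite{meil} to bound drawdowns, and the extreme-value theory of excursion heights goes back to Iglehart \cite{igle}. Traps are described by excursions of the potential in \cite{esz}, and the maximal rise of the potential is also the main quantity in \cite{gps}.

We now fix the model. An environment is a sequence $\omega=(p_0,p_1,\ldots)$, where $p_0\in[0,1)$ is a constant and $p_1,p_2,\ldots$ are independent $(0,1)$-valued variables under a measure $\bbP$. Given $\omega$, the Markov chain $(\eta_t;\,t\in\Z^+)$ starts at $0$. From $n$ it moves to $n+1$ with probability $q_n$ and to $\max\{n-1,0\}$ with probability $p_n$. Its quenched law is $P$, and $\bbQ[\cdot]:=\bbE P[\cdot]$ is the annealed law. The \emph{potential} $V$ and its \emph{maximal rise} $D$ are given by
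\[
\rho_k:=\log\frac{p_k}{q_k},\qquad V(n):=\sum_{k=1}^n\rho_k,\qquad D(n):=\max_{0\le i\le j\le n}\bigl(V(j)-V(i)\bigr).
\]

In the model of \cite{mw}, $p_0=1/2$ and $p_n$ is $\xi_n+Y_nn^{-\alpha}$ truncated to $[\delta/2,1-\delta/2]$. Here the pairs $(\xi_n,Y_n)$ are i.i.d.\ with values in $[\delta,1-\delta]\times[-1,1]$, and $\delta\in(0,1/2)$. The $\rho_n$ are then uniformly bounded, and
\begin{equation}\label{taylor}
\rho_n=\zeta_n+Z_nn^{-\alpha}+O(n^{-2\alpha}),\qquad \zeta_n:=\log\frac{\xi_n}{1-\xi_n},\quad Z_n:=\frac{Y_n}{\xi_n(1-\xi_n)}.
\end{equation}
As in \cite{mw}, we write $\lambda:=\bbE[Z_1]$ and $\sigma^2:=\Var[Y_1]$.

\section{Main results}
\label{results}

\subsection{Transient perturbation of Sinai's regime}

Our assumption in the transient case is the following.

\begin{itemize}
\item[(A)] For some $\alpha\in(0,1/2)$, $b,v,\eps_0>0$ and $\nu>1/\alpha$,
\[
\bbE[\rho_n]=-bn^{-\alpha}(1+O(n^{-\eps_0})),\quad \Var[\rho_n]=v+O(n^{-\eps_0}),\quad \sup_n\bbE[|\rho_n|^\nu]<\infty.
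\]
\end{itemize}

The hypotheses of (\ref{mwbound}) are $\bbE[\zeta_1]=0$, $\Var[\zeta_1]>0$, $\lambda<0$ and $\alpha<1/2$. By (\ref{taylor}) they imply (A) with $b=-\lambda$ and $v=\Var[\zeta_1]$. The environments of Theorem \ref{gps} also satisfy (A). With $r(t)$ and $C_*$ as in (\ref{rdef}), set
\[
\gamma:=\frac1\alpha-2,\qquad \kappa(x):=\frac{2b}{v}x^{-\alpha},\qquad a_0:=\log\frac{bC_*^{\gamma+1}}{\alpha},
\]
\[
a(h):=\gamma\log h-(\gamma+1)\log_2h+a_0.
\]
We measure the position of the walk by
\[
\Gamma_t:=\kappa(\eta_t)\log t-a(\log t),
\]
with $\Gamma_t=+\infty$ if $\eta_t=0$. Large values of $\Gamma_t$ mean that the walk is lagging. Solving for $\eta_t$ shows that, whenever $\Gamma_t=O(\log_3t)$,
\begin{equation}\label{expand}
(1-2\alpha)(\log_2t)\left(\frac{\eta_t}{r(t)}-1\right)=(\gamma+1)\log_3t-a_0-\Gamma_t+o(1).
\end{equation}

The first result gives the annealed limit law. The normalization $(\log t)^{1/\alpha}$ proposed in \cite{mw} leads to a degenerate limit, and it has to be replaced by (\ref{expand}).

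\begin{theorem}\label{gumbel}
Suppose that (A) holds. For every $y\in\R$,
\[
\lim_{t\to\infty}\bbQ[\Gamma_t\le y]=\exp(-e^{-y}).
\]
\end{theorem}

The second result gives the almost sure envelopes.

\begin{theorem}\label{tests}
Suppose that (A) holds, and let $f:[1,\infty)\to[1,\infty)$ be nondecreasing. For a.e.\ $\omega$, a.s.:
\begin{itemize}
\item[(i)] $\Gamma_t>f(\log t)$ for infinitely many $t$ if and only if
\[
\int_1^\infty e^{-f(h)}\,\frac{\log h}{h}\,\ud h=\infty;
\]
\item[(ii)] $\Gamma_t<-\log f(\log t)$ for infinitely many $t$ if and only if
\[
\int_1^\infty f(h)e^{-f(h)}\,\frac{\log h}{h}\,\ud h=\infty.
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that (A) holds. For a.e.\ $\omega$, a.s.,
\[
\limsup_{t\to\infty}\frac{\Gamma_t}{\log_3t}=2,\qquad \liminf_{t\to\infty}\,(\Gamma_t+\log_4t)=-\log2,
\]
and therefore
\begin{align*}
\limsup_{t\to\infty}\frac{\log_2t}{\log_3t}\left(\frac{\eta_t}{r(t)}-1\right)&=\frac{1-\alpha}{\alpha(1-2\alpha)},\\
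\liminf_{t\to\infty}\frac{\log_2t}{\log_3t}\left(\frac{\eta_t}{r(t)}-1\right)&=\frac{1-3\alpha}{\alpha(1-2\alpha)}.
\end{align*}
Moreover, $\eta_t<r(t)$ for infinitely many $t$ if and only if $\alpha\ge1/3$.
\end{corollary}

Our next result shows that the fluctuations come from the environment. For $h>0$ let $d(h):=\min\{n:D(n)\ge h\}$, and let $m(h)$ be the smallest minimizer of $V$ on $\{0,\ldots,d(h)\}$. This is the bottom of the first valley of depth $h$.

\begin{theorem}\label{local}
Suppose that (A) holds and that $|\rho_n|\le K$ for all $n$ and some constant $K$.
\begin{itemize}
\item[(i)] The family $\eta_t-m(\log t)$ is tight under $\bbQ$:
\[
\lim_{J\to\infty}\limsup_{t\to\infty}\bbQ\bigl[\,|\eta_t-m(\log t)|>J\,\bigr]=0.
\]
\item[(ii)] Let $u>0$ and $t':=\lfloor t^{1+u/\log_2t}\rfloor$. If $J_t\to\infty$ and $J_t=o(r(t)/\log_2t)$, then
\[
\lim_{t\to\infty}\bbQ\bigl[\,|\eta_{t'}-\eta_t|\le J_t\,\bigr]=e^{-\gamma u}.
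\]
\end{itemize}
\end{theorem}

Part (i) is the analogue of Golosov's localization \cite{gol} for Sinai's walk. The time scale in (ii) lies between the scale $t'=ut$ of the transient sub-ballistic i.i.d.\ case \cite{esz} and the scale $t'=t^u$ of Sinai's regime \cite{dgz}.

\subsection{Null-recurrent perturbations}

Put $s_n^2:=\Var[V(n)]$. We now assume the following.

\begin{itemize}
\item[(B)] The $\rho_n$ are uniformly bounded, and for some $A,\eps_0>0$, $\beta\in(0,1]$ and $\mu\in\R$,
\[
s_n^2\sim An^\beta,\qquad \bbE[V(n)]=\mu s_n+O(s_n^{1-\eps_0}).
\]
\end{itemize}

\begin{theorem}\label{lil}
Suppose that (B) holds. For a.e.\ $\omega$, a.s.,
\[
\limsup_{t\to\infty}\frac{\eta_t^\beta}{(\log t)^2\log_3t}=\frac{8}{\pi^2A}.
\]
In the model of \cite{mw}, this applies in the following cases.
\begin{itemize}
\item[(i)] $\bbE[\zeta_1]=0$, $\Var[\zeta_1]>0$, and either $\alpha\ge1/2$ or $Y_1/\xi_1$ has the same law as $-Y_1/(1-\xi_1)$. Then $\beta=1$ and $A=\Var[\zeta_1]$.
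\item[(ii)] $\xi_1\equiv1/2$, $Y_1$ is symmetric, $\sigma^2>0$ and $\alpha<1/2$. Then $\beta=1-2\alpha$ and $A=16\sigma^2/(1-2\alpha)$.
\end{itemize}
\end{theorem}

This closes the gaps between the upper and lower bounds in Theorems 2, 4 and 7 of \cite{mw}. The unperturbed case is due to Hu and Shi \cite{hushi}. Our proof uses Chung's law of the iterated logarithm, which was applied to a related model in \cite{hmw}.

\subsection{Further remarks and open problems}

The continuous-time walk of \cite{gps} is $\eta_{\mathcal N(t)}$, where $p_0=0$ and $\mathcal N$ is an independent Poisson process of rate one. Since $\log\mathcal N(t)=\log t+o(1)$ a.s., Lemma \ref{approx} below holds for it with the same proof. Hence so do Theorems \ref{gumbel} and \ref{tests} and Corollary \ref{cor}, which therefore contain Theorem \ref{gps}.

The exponent $1/\alpha$ in (A) cannot be lowered. Suppose that the $\rho_n+bn^{-\alpha}$ are i.i.d.\ and that $\bbE[(\rho_1^+)^\nu]=\infty$ for some $\nu<1/\alpha$. Then $\rho_n>n^{1/\nu}$ infinitely often, and Lemma \ref{hit}(ii) gives $\liminf\eta_t/r(t)=0$.

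We do not treat the borderline case $\nu=1/\alpha$. We also leave open Theorem \ref{local} for unbounded $\rho_n$, and the identification of the limit points of the law of $\eta_t-m(\log t)$.

\section{Preliminaries}
\label{prelim}

The letters $c$ and $C$ denote positive finite constants that may change from line to line. Throughout, $W$ is a standard Brownian motion and $B(s):=W(s)-s/2$.

\subsection{Sums of independent random variables and Brownian motion}

We use Bernstein's inequality in the following form. If $U$ is a sum of independent centred variables, each bounded in absolute value by $M$, then
\begin{equation}\label{bern}
\bbP[|U|\ge x]\le2\exp\left(-\frac{x^2}{2\Var[U]+2Mx}\right),\qquad x>0.
\end{equation}

We also use It\^o's excursion theory for $B$; see \cite[Chapters IV and VII]{bertoin} and \cite{taylor}. Let $I(s):=-\inf_{u\le s}B(u)$ and $R:=B+I$. Associate with each excursion of $R$ the value $\ell$ of $I$ during the excursion and the height $y$ of the excursion. The pairs $(\ell,y)$ form a Poisson process on $(0,\infty)^2$, whose intensity gives mass
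\begin{equation}\label{ito}
\frac{\ell}{e^y-1}\quad\text{to the set }(0,\ell]\times(y,\infty).
\end{equation}

\begin{lemma}\label{embed}
Let $X_1,X_2,\ldots$ be independent, with $|X_k|\le K_k$ for constants $K_k$.
\begin{itemize}
\item[(i)] Suppose that $\bbE[X_k]=0$ for all $k$. On an enlarged space there are a Brownian motion $W$ and times $0=T_0\le T_1\le\cdots$ such that $W(T_n)=\sum_{k\le n}X_k$ and $|W(s)-W(T_{k-1})|\le K_k$ for $s\in[T_{k-1},T_k]$. The variables $T_k-T_{k-1}$ are independent, with mean $\bbE[X_k^2]$ and second moment at most $4\bbE[X_k^4]$.
\item[(ii)] Suppose instead that $\bbE[e^{X_k}]=1$ for all $k$. Then the first assertion of (i) holds with $B$ in place of $W$.
\end{itemize}
\end{lemma}

\proof Part (i) is Skorokhod's embedding \cite[Chapter 14]{kall}, and the same construction gives (ii). The law of $e^{X_k}$ is a mixture of laws with mean $1$, each carried by at most two points of $[e^{-K_k},e^{K_k}]$. Draw one of these laws, independently of $B$ and of earlier draws. Let $T_k$ be the first time from $T_{k-1}$ on at which the martingale $e^{B(s)-B(T_{k-1})}$ visits its support. By optional stopping and the strong Markov property, the variables $B(T_k)-B(T_{k-1})$ are independent and have the laws of the $X_k$. $\square$\\

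The next lemma is needed only for Theorem \ref{local}. The splitting into three parts in its proof is a standard device of fluctuation theory; see for example \cite{dw}.

\begin{lemma}\label{persist}
Let $U_0=0$ and let $(U_j)$ have independent increments. Suppose that these are bounded in absolute value by $K$, have variances at least $v/2$, and have means in $[-\eps,\eps]$, where $\eps>0$. There is $C=C(K,v)$ such that, for $j\ge1$ and $y\ge0$,
\begin{align}
\bbP\Bigl[\min_{i\le j}U_i\ge-y\Bigr]&\le C(1+y)(j^{-1/2}+\eps),\label{pers1}\\
\bbE\Bigl[e^{-U_j/2};\ \min_{i\le j}U_i\ge0\Bigr]&\le Cj^{-1/2}(j^{-1/2}+\eps)^2.\label{pers2}
\end{align}
\end{lemma}

\proof Let $\ell:=\min\{j^{1/2},v/(12\eps)\}$. We may assume that $\ell\ge y+K$, since otherwise (\ref{pers1}) is trivial. Let $\chi$ be the exit time of $U'_i:=y+K+U_i$ from $[K,\ell]$, and put $\phi(z):=z(3\ell-z)$. Before time $\chi$, the conditional mean increment of $\phi(U'_i)$ is at most $3\ell\eps-v/2\le-v/4$. Also $U'_\chi\in[0,2\ell]$. So $\phi(U'_{i\wedge\chi})+v(i\wedge\chi)/4$ is a nonnegative supermartingale, with initial value at most $3\ell(y+K)$. On the event in (\ref{pers1}), either $\chi>j$ or $U'_\chi\in(\ell,2\ell]$. In both cases the supermartingale is at least $c\ell^2$ at time $j$. Markov's inequality gives (\ref{pers1}).

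For (\ref{pers2}), we may take $j\ge3$. Put $j_1:=\lfloor j/3\rfloor$. For $y\in\Z^+$, the event $\{\min_{i\le j}U_i\ge0,\ U_j\in[y,y+1)\}$ imposes three conditions:
\begin{itemize}
\item $U_i\ge0$ for $i\le j_1$;
\item $U_{j-i}-U_j\ge-y-1$ for $i\le j_1$;
\item $U_{j-j_1}-U_{j_1}$ lies in a unit interval determined by the other increments.
\end{itemize}
Apply (\ref{pers1}) to the first two and the Berry--Esseen theorem to the third. The event has probability at most $C(1+y)j^{-1/2}(j^{-1/2}+\eps)^2$. Multiply by $e^{-y/2}$ and sum over $y$. $\square$\\

For Theorem \ref{lil} we need Chung's law \cite{chung} in the presence of a square-root drift.

\begin{lemma}\label{chunglem}
For $\mu\in\R$, let $D_\mu(s)$ be the maximal rise of $u\mapsto W(u)+\mu\sqrt u$ on $[0,s]$. Then, a.s.,
\[
\liminf_{s\to\infty}\,(s^{-1}\log_2s)^{1/2}D_\mu(s)=\pi/\sqrt8.
\]
\end{lemma}

\proof We first show that
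\begin{equation}\label{ball}
\lim_{\eps\downarrow0}\eps^2\log\bbP[D_\mu(1)\le\eps]=-\pi^2/8.
\end{equation}
For $\mu=0$ this is the classical small-ball estimate, because $D_0(1)$ has the law of $\sup_{[0,1]}|W|$ by L\'evy's identity. For general $\mu$, replace $\mu\sqrt u$ by $g(u):=\mu(\max\{u,\eps^4\})^{1/2}-\mu\eps^2$. This changes the maximal rise by $O(\eps^2)$, and $\int_0^1g'(u)^2\ud u=\mu^2\log(1/\eps)$. Let $p,p'>1$ be conjugate exponents. For any measurable set $E$ of paths, the Cameron--Martin formula and H\"older's inequality give
\[
\bbP[W+g\in E]\le\bbP[W\in E]^{1/p}\,\eps^{-(p'-1)\mu^2/2},
\]
and the same bound holds with $W$ and $W+g$ exchanged. Letting $\eps\downarrow0$ and then $p\downarrow1$ proves (\ref{ball}).

By scaling, for fixed $z>0$,
\[
\bbP\bigl[D_\mu(s)\le z(s/\log_2s)^{1/2}\bigr]=(\log s)^{-\pi^2/(8z^2)+o(1)}.
\]
If $z<\pi/\sqrt8$, this is summable along every geometric sequence. The Borel--Cantelli lemma and the monotonicity of $D_\mu$ give the lower bound. If $z>\pi/\sqrt8$, it is not summable along $u_k:=k^k$. The maximal rises on the intervals $[u_{k-1},u_k]$ are independent and are at most $D_\mu(u_k)$. Hence infinitely many of them are at most $z(u_k/\log_2u_k)^{1/2}$. By the usual law of the iterated logarithm, $D_\mu(u_{k-1})=o((u_k/\log_2u_k)^{1/2})$. The maximal rise is subadditive over adjacent intervals, and the upper bound follows. $\square$

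\subsection{Hitting time estimates}

Let $\tau_n$ be the hitting time of $n$, and let $P_n$ be the quenched law of the walk started at $n$. The following estimates are standard; compare \cite{gol,zeit}.

\begin{lemma}\label{hit}
Fix any environment.
\begin{itemize}
\item[(i)] For $n\ge1$ and $t>0$, $E[\tau_n]\le Cn^2e^{D(n-1)}$ and $P[\tau_n\le t]\le te^{-D(n-1)}$, where $C$ depends only on $p_0$.
\item[(ii)] A.s., $|\log\tau_n-D(n-1)|\le4\log n$ for all large $n$.
\item[(iii)] For $i<n$, $P_n[\tau_i<\infty]\le\sum_{j\ge n}e^{V(j)-V(i)}$.
\item[(iv)] For all $m,x,t\in\Z^+$, $P_m[\eta_t=x]\le q_x^{-1}e^{V(m)-V(x)}$.
\end{itemize}
\end{lemma}

\proof We have $E[\tau_n]=\sum_{0\le i\le j<n}q_i^{-1}e^{V(j)-V(i)}$, and $q_i^{-1}e^{-V(i)}=e^{-V(i)}+e^{-V(i-1)}$ for $i\ge1$. This gives the first bound in (i). The ruin formula
\[
P_x[\tau_i<\tau_n]=\sum_{j=x}^{n-1}e^{V(j)}\Big/\sum_{j=i}^{n-1}e^{V(j)},\qquad i\le x\le n,
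\]
gives (iii). It also shows that, for $i\le j$, the walk started at $i$ reaches $j+1$ before returning to $i$ with probability at most $e^{V(i)-V(j)}$. Choose $i\le j<n$ attaining $D(n-1)$. If $\tau_n\le t$, then one of the first $\lfloor t\rfloor$ excursions from $i$ reaches $j+1$. This gives the second bound in (i). Part (ii) follows from (i) by Markov's inequality and the Borel--Cantelli lemma. Part (iv) holds because $q_x^{-1}e^{-V(x)}$ is a reversible measure. $\square$

\section{Proofs of main results}
\label{proofs}

Condition (A) is in force in Sections \ref{secpois}--\ref{secloc}.

\subsection{Poisson approximation}
\label{secpois}

Fix $\alpha'\in(1/\nu,\alpha)$, and put
\[
\hat\rho_k:=\rho_k\mathbf 1\{|\rho_k|\le k^{\alpha'}\},\qquad \theta:=\tfrac15\min\{\eps_0,\ \alpha-\alpha',\ 1-2\alpha\}.
\]
Since $\alpha'\nu>1$, a.s.\ $\hat\rho_k=\rho_k$ for all large $k$. The truncation changes the mean by $O(k^{\alpha-1})$ and the second moment by $O(k^{2\alpha-1})$. Also $\bbE[|\hat\rho_k|^3]=O(k^{\alpha'})$. Hence, uniformly for $0<z\le2\kappa(k)$,
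\[
z^{-1}\bigl(\bbE[e^{z\hat\rho_k}]-1\bigr)=-bk^{-\alpha}+vz/2+O(k^{-\alpha-3\theta}).
\]
By the intermediate value theorem, for all $k$ beyond some $k_0$ there is $\kappa_k>0$ with
\begin{equation}\label{cramer}
\bbE[e^{\kappa_k\hat\rho_k}]=1,\qquad \kappa_k=\kappa(k)(1+O(k^{-3\theta})).
\end{equation}
Set $\kappa_k:=0$ for $k\le k_0$, and define
\[
S_n:=\sum_{k=1}^n\kappa_k\hat\rho_k,\qquad L(x):=\frac{2b^2x^{1-2\alpha}}{v(1-2\alpha)},\qquad w(n):=\lceil n^{2\alpha}(\log n)^2\rceil.
\]
Note that $w(n)/n=O(n^{-3\theta})$, and that $n-w(n)$ is eventually nondecreasing.

\begin{lemma}\label{env}
For a.e.\ $\omega$, the following hold for all large $j$.
\begin{itemize}
\item[(i)] If $0\le i\le j-w(j)$, then $V(j)-V(i)\le-j^\alpha$ and $S_j-S_i\le-\log j$.
\item[(ii)] If $j-w(j)\le i\le j$, then $S_j-S_i\le(\log j)^2$ and
\[
|\kappa(j)(V(j)-V(i))-(S_j-S_i)|\le j^{-2\theta}.
\]
\item[(iii)] $|S_j+L(j)|\le j^{-2\theta}L(j)$.
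\end{itemize}
\end{lemma}

\proof We may replace $V$ by the partial sums $\hat V$ of the $\hat\rho_k$, provided that we prove the first bound of (i) with $-2j^\alpha$. Indeed, $V-\hat V$ is a.s.\ eventually constant. We show, using (\ref{bern}), that each inequality fails with probability $O(e^{-c(\log j)^2})$, uniformly in $i$. The Borel--Cantelli lemma then completes the proof.

In (i), $\hat V(j)-\hat V(i)$ has mean at most $-\frac b2(j-i)j^{-\alpha}$ and variance $O(j-i)$, and its summands are $O(j^{\alpha'})$. So it exceeds $-\frac b4(j-i)j^{-\alpha}$ with probability at most $2\exp(-c(j-i)j^{-2\alpha})$. It remains to note that $(j-i)j^{-2\alpha}\ge(\log j)^2$.

Let $\Sigma:=\sum_{i<k\le j}k^{-2\alpha}$. In both (i) and (ii), $S_j-S_i$ has mean at most $-c\Sigma$ and variance $O(\Sigma)$, and its summands are bounded. In (i) we have $\Sigma\ge(\log j)^2$, and in (ii) we have $\Sigma\le2(\log j)^2$. Both bounds on $S_j-S_i$ follow.

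The difference in (ii) is $\sum_{i<k\le j}(\kappa(j)-\kappa_k)\hat\rho_k$, and its coefficients are $O(j^{-\alpha-3\theta})$. It therefore has mean $O(j^{-3\theta}(\log j)^2)$, variance $O(j^{-6\theta}(\log j)^2)$ and summands $O(j^{-3\theta})$. The failure probability is $O(\exp(-cj^\theta))$.

Finally, $\bbE[S_j]=-L(j)(1+O(j^{-3\theta}))$ and $\Var[S_j]=O(L(j))$. So (iii) fails with probability $O(\exp(-cj^{1-2\alpha-4\theta}))$. $\square$\\

By (\ref{cramer}) and Lemma \ref{embed}(ii), we may assume that $S_n=B(T_n)$ and
\begin{equation}\label{osc}
|B(s)-S_j|=O(j^{-3\theta})\qquad\text{for }s\in[T_{j-1},T_j].
\end{equation}
Since $S_n\to-\infty$, we have $T_n\to\infty$. Conditionally on $B$ and $\omega$, the walk has law $P$. We keep the notation $\bbP$ and $\bbQ$ on the enlarged space.

Map each excursion point $(\ell,y)$ of $B$ to $(x,y/\kappa(x))$, where $x=L^{-1}(\ell)$. The image is a Poisson process $\Pi$, and we call the coordinates of its points \emph{location} and \emph{depth}. By (\ref{ito}) and the substitution $z=\kappa(u)h$, the mean number of points in $(0,x]\times(h,\infty)$ is
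\begin{equation}\label{Lam}
\Lambda(x,h):=\int_0^x\frac{L'(u)\,\ud u}{e^{\kappa(u)h}-1}=\frac b\alpha(\gamma C_*)^{\gamma+1}h^\gamma\int_{\kappa(x)h}^\infty\frac{z^{-\gamma-1}\,\ud z}{e^z-1}.
\end{equation}
The first expression shows that
\begin{equation}\label{decay}
\Lambda(x,h')\le e^{-\kappa(x)(h'-h)}\Lambda(x,h),\qquad h'\ge h.
\end{equation}
Let $N(h)$ be the smallest location of a point of depth greater than $h$. Write $h^\pm:=h\pm h^{1-\theta/2}$.

\begin{lemma}\label{approx}
Almost surely, for all large $h$, the sites $m(h)$ and $d(h)$ belong to the interval
\begin{equation}\label{interval}
\bigl[(1-h^{-\theta/2})N(h^-),\ (1+h^{-\theta/2})N(h^+)\bigr].
\end{equation}
For all large $t$, so does $\eta_t$, with $h=\log t$.
\end{lemma}

\proof We first compare $D$ with $\Pi$. Let $\Delta_j:=\max_{0\le i\le j}(V(j)-V(i))$, so that $D(n)=\max_{j\le n}\Delta_j$. Take $j$ large and $s\in[T_{j-1},T_j]$. We have $R(s)=\sup_{u\le s}(B(s)-B(u))$. By Lemma \ref{env}(i) and (\ref{osc}), the times $u\le T_{j-w(j)}$ do not contribute to this supremum. Likewise the indices $i\le j-w(j)$ do not contribute to $\Delta_j$. So Lemma \ref{env}(ii) and (\ref{osc}) give
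\[
R(s)=\kappa(j)\Delta_j+O(j^{-2\theta}),\qquad \Delta_j=O(j^\alpha(\log j)^2).
\]
By Lemma \ref{env}(iii), $I(s)=R(s)-B(s)=L(j)(1+O(j^{-2\theta}))$. Put $X(s):=L^{-1}(I(s))$ and $H(s):=R(s)/\kappa(X(s))$. Then, for large $j$,
\[
|X(s)-j|\le j^{1-\theta},\qquad |H(s)-\Delta_j|\le j^{\alpha-\theta}.
\]
The greatest depth of a point of $\Pi$ with location at most $x$ is $G(x):=\sup\{H(s):X(s)\le x\}$. Hence, a.s.,
\begin{equation}\label{GD}
G(n-n^{1-\theta})-O(n^{\alpha-\theta})\le D(n)\le G(n+n^{1-\theta})+O(n^{\alpha-\theta}).
\end{equation}
By (\ref{Lam}), $\bbP[G(n/2)\le2n^\alpha]=\exp(-cn^{1-2\alpha})$. So a.s.\ $G(n/2)>2n^\alpha$ for all large $n$. In particular $D(n)\to\infty$.

Now let $h$ be large, and suppose that $n$ satisfies
\begin{equation}\label{near}
D(n-1)-5\log n\le h\le D(n)+5\log n.
\end{equation}
Then $n$ is large, and the bounds above give $n^\alpha\le h\le n$. Thus $n^{\alpha-\theta}\le h^{1-\theta}$, and (\ref{GD}) yields
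\[
G(n+n^{1-\theta})>h^-,\qquad G(n-1-n^{1-\theta})<h^+.
\]
It follows that $N(h^-)\le n+n^{1-\theta}$ and $N(h^+)\ge n-1-n^{1-\theta}$. Since $n^{-\theta}\le h^{-\theta}$, the interval (\ref{interval}) contains $[n-w(n),n]$.

The site $n=d(h)$ satisfies (\ref{near}), and $m(h)\in[n-w(n),n]$ by Lemma \ref{env}(i). For the walk, take $n=\max_{s\le t}\eta_s$. Then $\tau_n\le t<\tau_{n+1}$, so (\ref{near}) holds with $h=\log t$ by Lemma \ref{hit}(ii). By Lemmas \ref{hit}(iii) and \ref{env}(i), for all large $k$,
\[
P_k[\tau_{k-w(k)}<\infty]\le\sum_{j\ge k}\exp(-j^\alpha).
\]
This is summable in $k$. So a.s., for all large $k$, the walk stays above $k-w(k)$ after time $\tau_k$. Hence $\eta_t\in[n-w(n),n]$ for all large $t$. $\square$

\subsection{Proof of Theorem \ref{gumbel}}

Let $x(h,y)$ be the solution $x$ of $\kappa(x)h=a(h)+y$, and set
\[
\Theta(h):=\kappa(N(h))h-a(h).
\]
The last integral in (\ref{Lam}), taken from $z$ to $\infty$, equals $z^{-\gamma-1}e^{-z}(1+O(1/z))$ as $z\to\infty$. By the choice of $a(h)$, uniformly for $|y|\le5\log_2h$,
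\begin{equation}\label{key}
-\log\bbP[\Theta(h)<y]=\Lambda(x(h,y),h)=e^{-y}\left(1+O\left(\frac{\log_2h}{\log h}\right)\right).
\end{equation}
So $\Theta(h)$ converges in law to a standard Gumbel variable. If $n$ lies in (\ref{interval}), then
\[
(1-Ch^{-\theta/2})\bigl(a(h^+)+\Theta(h^+)\bigr)\le\kappa(n)h\le(1+Ch^{-\theta/2})\bigl(a(h^-)+\Theta(h^-)\bigr).
\]
We have $a(h^\pm)=a(h)+o(1)$ and $a(h)=O(\log h)$. Hence Lemma \ref{approx} places $\Gamma_t$ between two variables that both have the standard Gumbel limit. This proves the theorem. The same argument shows that
\begin{equation}\label{mdlaw}
\kappa(m(h))h-a(h)\ \text{ and }\ \kappa(d(h))h-a(h)\ \text{ have this limit too.}
\end{equation}
$\square$

\subsection{Proofs of Theorem \ref{tests} and Corollary \ref{cor}}

The argument follows the classical pattern of integral tests for sample maxima \cite{rs}. We use two grids $h_k:=\exp(\sqrt{u_k})$, with $u_k:=k$ for part (i) and $u_k:=k/\log k$ for part (ii). Put $\eps_k:=u_{k+1}-u_k$. For both grids,
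\begin{equation}\label{grid}
\int_{h_k}^{h_{k+1}}\frac{\log h}h\,\ud h=\frac{\eps_k}2,\qquad \frac{h_{k+1}}{h_k}-1\sim\frac{\eps_k}{2\log h_k}.
\end{equation}

\begin{lemma}\label{gridlem}
For either grid there is a constant $C_0$ such that a.s., for all large $k$ and all $t$ with $\log t\in[h_k,h_{k+1}]$,
\[
\Theta(h_{k+2})-C_0\eps_k\le\Gamma_t\le\Theta(h_{k-1})+C_0\eps_k.
\]
\end{lemma}

\proof By (\ref{key}), $\bbP[|\Theta(h_k)|>4\log_2h_k]=O(u_k^{-2})$. So a.s.\ $|\Theta(h_k)|\le4\log_2h_k$ for all large $k$. Let $h=\log t$. By (\ref{grid}), $h_{k-1}\le h^-<h^+\le h_{k+2}$ and $h^{-\theta/2}=o(\eps_k/\log h_k)$. Lemma \ref{approx} then gives
\[
\kappa(\eta_t)h\le\left(1+\frac{C\eps_k}{\log h_k}\right)\bigl(a(h_{k-1})+\Theta(h_{k-1})\bigr).
\]
The second factor is $O(\log h_k)$, and $a(h)-a(h_{k-1})=O(\eps_k/\log h_k)$. This proves the upper bound. The lower bound is obtained in the same way from $N(h_{k+2})$. $\square$\\

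\noindent\textbf{Proof of Theorem \ref{tests}.} It is enough to treat functions with $f(h)\le3\log_2h$ for large $h$. Indeed, both integrals converge for $3\log_2h$, so replacing $f$ by $\min\{f,3\log_2h\}$ does not affect their convergence. By the convergent case for $3\log_2h$, it changes the events in the theorem only on a null set.

(i) Here $\eps_k=1$, and by (\ref{grid}) the integral converges if and only if $\sum_ke^{-f(h_k)}<\infty$. Suppose that it does. By (\ref{key}),
\[
\bbP[\Theta(h_{k-1})>f(h_k)-C_0]=O(e^{-f(h_k)}).
\]
The Borel--Cantelli lemma and Lemma \ref{gridlem} give $\Gamma_t\le f(\log t)$ for all large $t$.

Suppose that the sum diverges. Let $x_k:=x(h_k,f(h_k)+C_0+1)$, and let $E_k$ be the event that $\Pi$ has a point in $(0,x_k]\times(h_k,h_{k+1}]$. These rectangles are disjoint, so the $E_k$ are independent. By (\ref{grid}), $\kappa(x_k)(h_{k+1}-h_k)\to\gamma/2$. Hence (\ref{decay}) and (\ref{key}) give $\bbP[E_k]\ge ce^{-f(h_k)}$, and infinitely many $E_k$ occur a.s. On $E_k$ we have $\Theta(h_k)>f(h_k)+C_0$. For large $k$, Lemma \ref{gridlem} then gives $\Gamma_t>f(\log t)$ whenever $\log t\in[h_{k-2},h_{k-1}]$.

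(ii) We may also assume that $f(h)\ge\log_2h$ for large $h$. To see this, suppose that $f(h)<\log_2h$ for arbitrarily large $h$. Since $ze^{-z}$ decreases on $[1,\infty)$, the integral over $[1,h]$ is at least $c\log h\,\log_2h$ at such points, both for $f$ and for $\max\{f,\log_2h\}$. So both integrals diverge, and the conclusion for the larger function implies the conclusion for $f$.

Now $f(h_k)\asymp\log k$ and $\eps_k\sim1/\log k$. By (\ref{grid}), the integral again converges if and only if $\sum_ke^{-f(h_k)}<\infty$. By (\ref{key}), for $|j-k|\le2$ and $y=-\log f(h_k)+O(\eps_k)$,
\begin{equation}\label{lowprob}
-\log\bbP[\Theta(h_j)<y]=f(h_k)+O(1).
\end{equation}
If the sum converges, then a.s.\ $\Theta(h_{k+2})\ge-\log f(h_k)+C_0\eps_k$ for all large $k$. Lemma \ref{gridlem} gives $\Gamma_t\ge-\log f(\log t)$ for all large $t$.

Suppose that the sum diverges. Put
\[
x_k:=x\bigl(h_k,-\log f(h_{k+2})-C_0\eps_{k+1}\bigr),\qquad F_k:=\{N(h_k)>x_k\},\qquad \Lambda_k:=\Lambda(x_k,h_k).
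\]
For large $k$, on $F_k$, Lemma \ref{gridlem} gives $\Gamma_t<-\log f(\log t)$ whenever $\log t\in[h_{k+1},h_{k+2}]$. So it suffices to show that infinitely many $F_k$ occur. We have $\bbP[F_k]=e^{-\Lambda_k}$, and $\Lambda_k=f(h_{k+2})+O(1)$ by (\ref{lowprob}). Thus $\sum_k\bbP[F_k]=\infty$ and $\Lambda_k\asymp\log k$. Also $\bbP[F_k]\le C\bbP[F_j]$ for $j<k$.

Let $j<k$ be large. By (\ref{grid}),
\[
z_{jk}:=\kappa(x_j)(h_k-h_j)\ge c\min\{k-j,j\}/\log j.
\]
The event $F_k$ says that $\Pi$ has no point in $(0,x_k]\times(h_k,\infty)$. The intersection of the regions for $F_j$ and $F_k$ lies in $(0,x_j]\times(h_k,\infty)$. Hence (\ref{decay}) gives
\[
\bbP[F_j\cap F_k]\le\bbP[F_j]\,\bbP[F_k]\exp(\Lambda_je^{-z_{jk}}).
\]
If $k-j>(\log j)^2$, the last factor is bounded. If $k-j\le(\log j)^2$, the right-hand side equals
\[
\bbP[F_k]\exp\bigl(-\Lambda_j(1-e^{-z_{jk}})\bigr)\le C\,\bbP[F_j]\exp(-c\min\{k-j,\log j\}),
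\]
and the sum of this over such $k$ is at most $C\bbP[F_j]$. Therefore, for large $n$,
\[
\sum_{j,k\le n}\bbP[F_j\cap F_k]\le C\Bigl(\sum_{k\le n}\bbP[F_k]\Bigr)^2.
\]
By the Kochen--Stone lemma \cite{ks}, infinitely many $F_k$ occur with positive probability. For every $h$, this event depends only on the points of depth greater than $h$. So it has probability one, by Kolmogorov's zero--one law. $\square$\\

\noindent\textbf{Proof of Corollary \ref{cor}.} Let $z>0$ and $f(h)=z\log_2h+\text{const}$ for large $h$. Each integral in Theorem \ref{tests} diverges if and only if $z\le2$. This gives the two limits for $\Gamma_t$, and (\ref{expand}) gives those for $\eta_t$. Finally, $\eta_t<r(t)$ is equivalent to $\Gamma_t>(\gamma+1)\log_3t-a_0$, and $\gamma+1\le2$ is equivalent to $\alpha\ge1/3$. $\square$

\subsection{Proof of Theorem \ref{local}}
\label{secloc}

Here $|\rho_k|\le K$, so $\hat\rho_k=\rho_k$ for all $k$ beyond a deterministic index. For such $k$, Jensen's inequality and (\ref{cramer}) show that $\bbE[e^{z\rho_k}]\le1$ for $0\le z\le\kappa_k$, and that $\bbE[e^{z\rho_k}]\ge1$ for $z\ge\kappa_k$. We need two lemmas on the environment. The first says that the bottom of the valley is stable when the depth changes.

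\begin{lemma}\label{stable}
Let $h\to\infty$ and $h'\ge h$, with $(h'/h-1)\log h\to u\in[0,\infty)$. Then
\[
\liminf\bbP[m(h')=m(h)]\ge e^{-\gamma u}.
\]
\end{lemma}

\proof Condition on the environment up to the stopping time $d=d(h)$. By (\ref{mdlaw}), we may suppose that $\kappa(d)h\sim\gamma\log h$. Put
\[
w:=w(d),\qquad U_j:=V(d+j)-V(d),\qquad \bar\kappa:=\max_{d<k\le d+w}\kappa_k\sim\kappa(d).
\]
Let $\chi$ be the first $j\ge0$ with $U_j\ge h'-h$ or $U_j\le-h$. Since $V(d)-V(m(h))\ge h$, the event $E:=\{\chi\le w,\ U_\chi\ge h'-h\}$ implies $m(h')=m(h)$.

The mean of $U_w$ is asymptotic to $-bd^\alpha(\log d)^2$, while its standard deviation and $h$ are both $O(d^\alpha\log d)$. So $\bbP[\chi>w]\to0$. Optional stopping of the submartingale $e^{\bar\kappa U_j}$ at $\chi\wedge w$ gives
\[
1\le e^{\bar\kappa(h'-h+K)}\bigl(\bbP[E]+\bbP[\chi>w]\bigr)+e^{-\bar\kappa h}.
\]
Since $\bar\kappa(h'-h+K)\to\gamma u$ and $\bar\kappa h\to\infty$, the lemma follows. $\square$\\

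The second lemma says that the bottom of the valley is sharp.

\begin{lemma}\label{sharp}
Let
\[
\Sigma_J(h):=\sum_{0\le x\le d(h),\ |x-m(h)|>J}e^{V(m(h))-V(x)}.
\]
For each $\eps>0$, $\lim_{J\to\infty}\limsup_{h\to\infty}\bbP[\Sigma_J(h)>\eps]=0$.
\end{lemma}

\proof Fix $M>1$; constants in this proof may depend on $M$. Let $n:=\lceil x(h,0)\rceil$, $\kappa:=\kappa(n)$ and $w:=2w(n)$. Let $\mathcal I$ be the set of integers in $[x(h,M),x(h,-M)]$. Since $\kappa\asymp(\log h)/h$ and $|\mathcal I|\le Cn/\log h$,
\begin{equation}\label{count}
|\mathcal I|\,\kappa^2e^{-a(h)}\le C.
\end{equation}
By (\ref{mdlaw}), $\lim_{M\to\infty}\limsup_{h\to\infty}\bbP[m(h)\notin\mathcal I]=0$. Suppose that $m(h)\in\mathcal I$. By Lemma \ref{env}(i), outside an event of probability $o(1)$, we have $d(h)\le m(h)+w$, and the sites $x<m(h)-w$ contribute $o(1)$ to $\Sigma_J(h)$. We bound the expectation of the remaining part.

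For a fixed $m\in\mathcal I$, put $U_j^\pm:=V(m\pm j)-V(m)$ for $0\le j\le2w$. These two walks are independent, and Lemma \ref{persist} applies to both with $\eps=C\kappa$. Let $\chi$ be the first $j$ with $U_j^+\ge h$, and define
\begin{align*}
A^-&:=\{U_j^-\ge0\text{ for all }j\le2w\},&\Sigma^-&:=\sum_{J<j\le w}e^{-U_j^-},\\
A^+&:=\{\chi\le w,\ U_j^+\ge0\text{ for all }j\le\chi\},&\Sigma^+&:=\sum_{J<j\le\chi}e^{-U_j^+}.
\end{align*}
If $m(h)=m$ and $d(h)\le m+w$, then $A^-\cap A^+$ occurs, and the remaining part of $\Sigma_J(h)$ is $\Sigma^-+\Sigma^+$.

Let $0\le j\le w$. Condition on the first $j$ steps of $U^-$, with $U_j^-=y\ge0$. By (\ref{pers1}), the probability of $A^-$ is at most $C\kappa(1+y)\le C\kappa e^{y/2}$.

For $U^+$, put $\kappa':=\min_{m<k\le m+w}\kappa_k$. Then $e^{\kappa'U_j^+}$ is a supermartingale for $j\le w$. By (\ref{cramer}), $\kappa'\sim\kappa$ and $\kappa'h\ge a(h)-M-1$ for large $h$. Condition on the first $j\le w$ steps of $U^+$, with $U_j^+=y\ge0$. Optional stopping shows that the probability of reaching $[h,\infty)$ by time $w$, without first becoming negative, is at most
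\[
\frac{e^{\kappa'y}-e^{-\kappa'K}}{e^{\kappa'h}-e^{-\kappa'K}}\le C\kappa e^{-a(h)}e^{y/2}.
\]

Taking $j=0$ in these two bounds gives $\bbP[A^-]\le C\kappa$ and $\bbP[A^+]\le C\kappa e^{-a(h)}$. Taking $J<j\le w$ and using (\ref{pers2}) gives
\[
\bbE[\Sigma^-;A^-]\le C\kappa\delta_J,\qquad \bbE[\Sigma^+;A^+]\le C\kappa e^{-a(h)}\delta_J,
\]
where
\[
\delta_J:=\sum_{J<j\le w}j^{-1/2}(j^{-1/2}+\kappa)^2\le C(J^{-1/2}+\kappa^2w^{1/2})=CJ^{-1/2}+o(1).
\]
By independence and (\ref{count}),
\[
\sum_{m\in\mathcal I}\bbE[\Sigma^-+\Sigma^+;\,A^-\cap A^+]\le CJ^{-1/2}+o(1).
\]
Apply Markov's inequality, and let $h$, $J$ and $M$ tend to infinity in that order. $\square$\\

\noindent\textbf{Proof of Theorem \ref{local}.} (i) Let $h=\log t$ and $g_\pm:=h\pm(\log h)^2$. The function $m(\cdot)$ is nondecreasing. By Lemma \ref{stable} with $u=0$, and by (\ref{mdlaw}), with $\bbP$-probability tending to one we have
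\[
m(g_-)=m(h)=m(g_+)=:m\le h^{1/\alpha}.
\]
On this event put $d:=d(g_+)$. Then $D(m)<g_-$ and $D(d)\ge g_+$, so Lemma \ref{hit}(i) gives
\[
P[\tau_m>t]+P[\tau_{d+1}\le t]\le Ch^{2/\alpha}e^{-(\log h)^2}\to0.
\]
By the strong Markov property at $\tau_m$ and Lemma \ref{hit}(iv), $P[\tau_m\le t,\ \eta_t=x]\le Ce^{V(m)-V(x)}$ for every $x$. Consequently
\[
P[|\eta_t-m|>J]\le o(1)+C\,\Sigma_J(g_+),
\]
and Lemma \ref{sharp} proves (i).

(ii) Let $h=\log t$ and $h'=\log t'$, so that $(h'/h-1)\log h\to u$. Part (i) and Lemma \ref{stable} show that the lower limit of the probability is at least $e^{-\gamma u}$.

For the upper limit, put $h_1:=h^+$ and $h_2:=(h')^-$. By Lemma \ref{approx} and (\ref{key}), with probability tending to one,
\[
\eta_{t'}-\eta_t\ge N(h_2)-N(h_1)-Ch^{-\theta/2}r(t).
\]
So it suffices to bound $\bbP[N(h_2)-N(h_1)\le z_t]$ for a deterministic $z_t=o(r(t)/\log h)$. Condition on $N(h_1)=x$. By (\ref{key}), we may restrict to $x=x(h_1,y)$ with $y$ in a fixed bounded set. The point of $\Pi$ at $x$ has depth greater than $h_2$ with conditional probability
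\[
\frac{e^{\kappa(x)h_1}-1}{e^{\kappa(x)h_2}-1}=e^{-\gamma u}+o(1).
\]
If it does not, the event requires a point in $(x,x+z_t]\times(h_2,\infty)$. The conditional probability of this is at most $\Lambda(x+z_t,h_1)-\Lambda(x,h_1)$. Moving $x$ by $z_t$ changes $\kappa(x)h_1$ by $o(1)$, so this difference is $o(1)$ by (\ref{key}). $\square$

\subsection{Proof of Theorem \ref{lil}}

Assume (B), and apply Lemma \ref{embed}(i) to the variables $\rho_k-\bbE[\rho_k]$. Then $\bbE[T_n]=s_n^2$ and $\Var[T_k-T_{k-1}]\le C(s_k^2-s_{k-1}^2)$. The series $\sum_k(s_k^2-s_{k-1}^2)/s_k^3$, taken over those $k$ with $s_k>0$, converges. So Kolmogorov's convergence criterion and Kronecker's lemma give $T_n=s_n^2+o(s_n^{3/2})$ a.s. With $\eps:=\min\{\eps_0,1/2\}$, it follows that
\[
W(s)+\mu\sqrt s=V(j)+O(s_j^{1-\eps})\qquad\text{for }s\in[T_{j-1},T_j].
\]
Hence $D(n)=D_\mu(T_n)+O(s_n^{1-\eps})$. Since $T_n\sim An^\beta$ and $D_\mu$ is monotone, Lemmas \ref{chunglem} and \ref{hit}(ii) give, a.s.,
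\[
\liminf_{n\to\infty}\frac{(\log\tau_n)^2\log_2n}{n^\beta}=\frac{\pi^2A}8.
\]
In particular $n^{\beta/3}\le\log\tau_n\le Cn$ for large $n$, so that $\log_3\tau_n\sim\log_2n$. The function $\phi(t):=(\log t)^2\log_3t$ is eventually increasing, and we have $\tau_{\eta_t}\le t$ and $\eta_{\tau_n}=n$. Therefore
\[
\limsup_{t\to\infty}\frac{\eta_t^\beta}{\phi(t)}=\limsup_{n\to\infty}\frac{n^\beta}{\phi(\tau_n)}=\frac8{\pi^2A}.
\]

It remains to verify (B) in the two listed cases. In case (i), (\ref{taylor}) gives $\Var[\rho_n]=A+O(n^{-\alpha})$ with $A=\Var[\zeta_1]$. If $\alpha>1/2$, then $\bbE[V(n)]=O(n^{1-\alpha}+\log n)$, and we take $\mu=0$. If $\alpha=1/2$, then $\bbE[V(n)]=2\lambda\sqrt n+O(\log n)$ and $s_n=\sqrt{An}+O(1)$, and we take $\mu=2\lambda/\sqrt A$. Under the symmetry assumption, we use the identity
\[
\rho_n=\zeta_n+\log\left(1+\frac{Y_n}{\xi_n}n^{-\alpha}\right)-\log\left(1-\frac{Y_n}{1-\xi_n}n^{-\alpha}\right),
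\]
valid for large $n$. It shows that $\bbE[\rho_n]=0$ for large $n$, so again $\mu=0$. In case (ii), $\rho_n$ is symmetric and $\Var[\rho_n]\sim16\sigma^2n^{-2\alpha}$, which gives (B) with $\mu=0$. $\square$

\begin{thebibliography}{99}

\bibitem{bertoin} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{chung} K.L. Chung, On the maximum partial sums of sequences of independent random variables, \emph{Trans. Amer. Math. Soc.} \textbf{64} (1948) 205--233.

\bibitem{dgz} A. Dembo, A. Guionnet and O. Zeitouni, Aging properties of Sinai's model of random walk in random environment, arXiv:math/0105215.

\bibitem{dw} D. Denisov and V. Wachtel, Random walks in cones, \emph{Ann. Probab.} \textbf{43} (2015) 992--1044.

\bibitem{esz} N. Enriquez, C. Sabot and O. Zindy, Aging and quenched localization for one-dimensional random walks in random environment in the sub-ballistic regime, \emph{Bull. Soc. Math. France} \textbf{137} (2009) 423--452.

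\bibitem{gps} C. Gallesco, S. Popov and G.M. Sch\"utz, Localization for a random walk in slowly decreasing random potential, \emph{J. Stat. Phys.} \textbf{150} (2013) 285--298.

\bibitem{gol} A.O. Golosov, Localization of random walks in one-dimensional random environments, \emph{Comm. Math. Phys.} \textbf{92} (1984) 491--506.

\bibitem{hmw} O. Hryniv, M.V. Menshikov and A.R. Wade, Random walk in mixed random environment without uniform ellipticity, arXiv:1211.2987.

\bibitem{hushi} Y. Hu and Z. Shi, The limits of Sinai's simple random walk in random environment, \emph{Ann. Probab.} \textbf{26} (1998) 1477--1521.

\bibitem{igle} D.L. Iglehart, Extreme values in the GI/G/1 queue, \emph{Ann. Math. Statist.} \textbf{43} (1972) 627--635.

\bibitem{kall} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{ks} S. Kochen and C. Stone, A note on the Borel--Cantelli lemma, \emph{Illinois J. Math.} \textbf{8} (1964) 248--251.

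\bibitem{meil} I. Meilijson, On the adjustment coefficient, drawdowns and Lundberg-type bounds for random walk, \emph{Ann. Appl. Probab.} \textbf{19} (2009) 1015--1025.

\bibitem{mw1} M.V. Menshikov and A.R. Wade, Random walk in random environment with asymptotically zero perturbation, \emph{J. Eur. Math. Soc.} \textbf{8} (2006) 491--513.

\bibitem{mw} M.V. Menshikov and A.R. Wade, Logarithmic speeds for one-dimensional perturbed random walks in random environments, \emph{Stochastic Process. Appl.} \textbf{118} (2008) 389--416; arXiv:math/0608697.

\bibitem{rs} H. Robbins and D. Siegmund, On the law of the iterated logarithm for maxima and minima, \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} \textbf{3} (1972) 51--70.

\bibitem{sinai} Ya.G. Sinai, The limiting behavior of a one-dimensional random walk in a random medium, \emph{Theory Probab. Appl.} \textbf{27} (1982) 256--268.

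\bibitem{taylor} H.M. Taylor, A stopped Brownian motion formula, \emph{Ann. Probab.} \textbf{3} (1975) 234--246.

\bibitem{zeit} O. Zeitouni, Random walks in random environment, in \emph{Lecture Notes in Math.} \textbf{1837}, Springer, 2004, 189--312.

\end{thebibliography}

\end{document}
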